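# B-mixing bag parameters and ξ from a QCD sum rule with exact quark-mass dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the nonfactorizable three-loop spectral density that enters the sum rule for the Standard Model $B$-mixing matrix element. We work in full QCD, at equal incoming and outgoing energies, with exact dependence on both quark masses. This quantity was known only for a static $b$ quark and through second order in $m_s$, and we reproduce those terms. The finite-$m_b$ correction raises the bag parameters by about 0.03, three times the uncertainty previously assigned to it. With the usual duality assumption we find $B_{B_s}=0.879(34)$, $B_{B_d}=0.890(32)$ and $\xi=1.2030^{+0.0055}_{-0.0061}$.

## 1. Motivation

Tests of the Standard Model with $B$ oscillations are limited by hadronic matrix elements. For the SU(3)-breaking ratio, Ref. [1] reported $\xi=1.268(63)$. Later lattice calculations found $1.206(19)$ [2], $1.194^{+0.012}_{-0.019}$ [3] and $1.216(16)$ [4].

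The most precise single determination combines lattice decay constants with a sum rule for the deviation of the bag parameter from one. The required three-loop diagrams were computed in heavy-quark effective theory (HQET) in Refs. [5, 6]. King, Lenz and Rauh added the $m_s$ and $m_s^2$ terms and obtained $\xi=1.2014^{+0.0065}_{-0.0072}$ [7]. Their value dominates the average $1.200^{+0.0054}_{-0.0060}$ [8].

That calculation omits the nonfactorizable $1/m_b$ terms and truncates the series in $m_s$. Its largest error on the individual bag parameters comes from matching HQET to QCD, a step that a QCD sum rule avoids [8]. In QCD, however, only low moments of the three-loop correlator are known, and only for a massless light quark [9].

We remove both truncations. The sum rule needs the double spectral density only on its diagonal, where the cuts of the three-loop diagrams reduce to one-loop integrals and angular averages.

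## 2. Calculation

The operator, the bag parameter and $\xi$ are defined by
$$
\mathcal O_1=[\bar b\gamma_\mu(1-\gamma_5)q]^2,\qquad \langle\bar B_q|\mathcal O_1|B_q\rangle=\tfrac83f_{B_q}^2M_{B_q}^2B_{B_q},\qquad \xi=\frac{f_{B_s}\sqrt{B_{B_s}}}{f_{B_d}\sqrt{B_{B_d}}}. \tag{1}
$$
We use the standard, Fierz-symmetric $\overline{\rm MS}$-NDR scheme [10]. With pseudoscalar sources at zero momentum, the three-point function is
$$
C^{\rm 3pt}(t_1,t_2)=\int dE\,dE'\,\rho(E,E')\,e^{-Et_1-E't_2}.
$$
The factorizable diagrams form a product of two-point functions, with density $\rho_{\rm f}$, and give $B_{B_q}=1$ [5, 11]. We define $X$ and state the sum rule as
$$
\frac{\rho(E,E)}{\rho_{\rm f}(E,E)}=1+\frac{\alpha_s}{12\pi}X(E)+O(\alpha_s^2),\qquad B_{B_q}=1+\frac{\alpha_s}{12\pi}X(M_{B_q})+\text{condensates}. \tag{2}
$$
The second equation is the weight-function prescription of Refs. [6, 7]. It assumes quark-hadron duality. The calculation of $X$ does not.

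**The Cuts.** Let $m_1=m>0$ and $m_2=M$ be the light and heavy quark masses. The incoming $q$ and $\bar b$ have momenta $p_1=(\omega,p\mathbf n)$ and $p_2=(E-\omega,-p\mathbf n)$. Primes denote the outgoing pair, with direction $\mathbf n'$. Brackets $\langle\cdots\rangle$ denote the average over directions, in which $z=(1-\mathbf n\cdot\mathbf n')/2$ is uniform on $[0,1]$.

Only the odd part of the projector $(\not p_1+m)\gamma_5(\not p_2-M)$ couples to the weak current. It equals $(M-m)\gamma_5\not w$, where
$$
w=\frac{Mp_1+mp_2}{M-m}=(\omega+\zeta,\;p\mathbf n),\qquad \zeta=\frac{mE}{M-m}.
$$
The lowest-order density is therefore proportional to $\langle w\cdot w'\rangle=w_0^2$, with $w_0=\omega+\zeta$.

After a Fierz transformation, each Wick contraction consists of an incoming and an outgoing Dirac trace. A single gluon can join them only in the color-crossed contraction. Its color factor relative to $\rho_{\rm f}$ is $C_F/(N_c+1)=1/3$, which is extracted in Eq. (2).

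At this order the incoming and outgoing cuts contain $(2,2)$, $(3,2)$, $(2,3)$, $(3,3)$, $(4,2)$ or $(2,4)$ particles. In a $(4,2)$ cut one quark is a spectator, and $\mathcal O_1$ turns the other three into one quark with the same total three-momentum. The invariant mass of the three exceeds the mass of the one by at least $2m$, so $E>E'$. This cut and its mirror image thus vanish on the diagonal.

When the pair next to the source is on shell and emits a gluon of momentum $k$, the incoming trace gives, in place of $\langle w_\nu\rangle$,
$$
J_{\mu\nu}=\Big\langle\sum_{i=1,2}\frac{\sigma_i\,[(2p_i-k)_\mu w_\nu-k_\nu w_\mu+g_{\mu\nu}k\cdot w]+i\epsilon_{\mu\nu\alpha\beta}k^\alpha w^\beta}{D_i}\Big\rangle. \tag{3}
$$
Here $D_i=k^2-2p_i\cdot k$, $\sigma_1=-\sigma_2=1$, and $\mu$ is the gluon index. Let $\hat J$ be the corresponding amplitude when the gluon is emitted first and the pair next to the operator is on shell. It includes the ratio of the two-body phase spaces. The outgoing trace gives $-J$ or $-\hat J$. The four remaining cuts therefore sum to
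$$
\frac{w_0^2X}{16\pi^2}=\int\!\frac{d^4k}{(2\pi)^4}\frac{i\,J^2}{k^2+i0}+\int\!\frac{d^3k}{(2\pi)^32k^0}\big[(J+\hat J)^2-J^2\big], \tag{4}
$$
with $J^2=J_{\mu\nu}J^{\mu\nu}$. We regulate the soft divergence with a gluon mass $m_g$.

**The Virtual Gluon.** Consider exchange between $a=p_i$ and $a'=p_j'$. Terms with one $\epsilon$ tensor average to zero. Contracting Eq. (3) gives the numerator $\mathcal N+4k^2\,w\cdot w'$ for $i=j$, and $-\mathcal N-4(k\cdot w)(k\cdot w')$ for $i\ne j$, where
$$
\mathcal N=[4a\cdot a'-2k\cdot(a+a')]\,w\cdot w'+2\,[(k\cdot w')\,w-(k\cdot w)\,w']\cdot(a-a').
$$
Set $P=ya+(1-y)a'$ and $L_P=\ln(\mu^2/P^2)$. Feynman parameters give
$$
16\pi^2\!\int\!\frac{d^dk}{(2\pi)^d}\frac{i\,\{1,\ k^\alpha,\ k^\alpha k^\beta\}}{(k^2-m_g^2)D_iD_j'}=\int_0^1\!dy\,\Big\{\frac{\ln(P^2/m_g^2)}{2P^2},\ \frac{P^\alpha}{P^2},\ \frac{P^\alpha P^\beta}{2P^2}-\frac{g^{\alpha\beta}}4\Big(\frac1\epsilon+1+L_P\Big)\Big\}.
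$$
In our scheme the Dirac structures multiplying $g^{\alpha\beta}$ reduce to $(16-4\epsilon)\,w\cdot w'$ for $i=j$ and $(4-8\epsilon)\,w\cdot w'$ for $i\neq j$ [10]. After renormalization,
$$
4k^2\to-1-4L_P,\qquad 4(k\cdot w)(k\cdot w')\to\frac{2(P\cdot w)(P\cdot w')}{P^2}+(1-L_P)\,w\cdot w'.
$$
The last term of $\mathcal N$ becomes $2T/P^2$, with $T=(a\cdot w)(a'\cdot w')-(a\cdot w')(a'\cdot w)$.

**The Real Gluon.** From here on $k$ also denotes the gluon energy. Define
$$
\eta_i={\rm arsinh}\frac p{m_i},\qquad \kappa=\sum_i(p\,p_i^0-m_i^2\eta_i),\qquad h_\pm=(E+\zeta)\eta_2\pm\zeta\eta_1 .
$$
If $\vartheta$ is the angle between $\mathbf n$ and $\mathbf k$, then
$$
\Big\langle\frac1{p_i\cdot k}\Big\rangle=\frac{\eta_i}{pk},\qquad \sum_i\Big\langle\frac{\sin^2\vartheta}{p_i\cdot k}\Big\rangle=\frac{\kappa}{p^3k}.
$$
For transverse polarizations, Eq. (3) then gives $J^2=2(A^2-V^2)/p^2$, with
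$$
A=\frac\kappa{2k}+c,\qquad c=\frac{h_-}2-p,\qquad V=\frac{h_+}2 .
$$
Apart from terms that vanish for these polarizations, the trace for $\hat J$ is
$$
\Big\langle\sum_i\frac{2\sigma_ip_{i\mu}w_\nu-g_{\mu\nu}\,k\cdot(Mp_1-mp_2)/(M-m)+i\epsilon_{\mu\nu\alpha\beta}k^\alpha w^\beta}{2p_i\cdot k}\Big\rangle ,
$$
where the pair now has squared invariant mass $E^2-2Ek$. We apply the same averages in its rest frame and include the phase-space ratio. This gives
$$
\hat A=-\frac{\hat\kappa}{2k}-\frac{\hat h_-}2,\qquad \hat V=-\frac{\hat h_+}2 .
$$
A hat means that $\kappa$ and $\eta_i$ are evaluated for the lighter pair, and are zero below its threshold. The coefficients $E$ and $\zeta$ in $h_\pm$ stay fixed.

The real integrand in Eq. (4) vanishes for $k>\omega-m(M+m)/E$, so we may integrate up to $\omega$. We separate the eikonal part of $-J^2$ using the standard integral [12]
$$
16\pi^2\!\int_{k<\omega}\!\frac{d^3k}{(2\pi)^32k^0}\frac1{(a\cdot k)(a'\cdot k)}=\int_0^1\!\frac{2\,dy}{P^2}\Big[\ln\frac{4\omega^2}{m_g^2}-\frac{P^0}{|\mathbf P|}\ln\frac{P_+}{P_-}\Big],
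$$
where $P_\pm=P^0\pm|\mathbf P|$. Subtracting this from the virtual term cancels $m_g$ and leaves
$$
\mathcal E=\int_0^1\!dy\,\frac{2a\cdot a'}{P^2}\Psi(P),\qquad \Psi(P)=\ln\frac{P^2}{4\omega^2}+\frac{P^0}{|\mathbf P|}\ln\frac{P_+}{P_-}. \tag{5}
$$

**The Exact Density.** Let $I=\int_0^1dy/P^2$. Integration by parts gives $\int dy\ln P^2=\ln a^2-2+2\int dy\,P\cdot a'/P^2$. Collecting all terms, we obtain our main result:
$$
\boxed{\,X=\frac{\langle S_1+S_2-2U\rangle+R}{(\omega+\zeta)^2}\,} \tag{6}
$$
with
$$
\begin{aligned}
S_i&=w\cdot w'\Big[\mathcal E-9+4\ln\frac{m_i^2}{\mu^2}+2(m_i^2+a\cdot a')I\Big]+2TI,\\
U&=w\cdot w'\Big[\mathcal E-1+\ln\frac{m^2}{\mu^2}\Big]+2TI+2\int_0^1\!dy\,\frac{(P\cdot w)(P\cdot w')-(P\cdot a)\,w\cdot w'}{P^2},\\
R&=\frac8{p^2}\Big[\int_0^\omega\!k\,dk\,(F-\zeta\Delta\eta_1)\big(F+(E+\zeta)\Delta\eta_2\big)-\kappa c\,\omega+\frac{\omega^2}2(V^2-c^2)\Big].
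\end{aligned}
$$
In $S_i$ we take $(a,a')=(p_i,p_i')$, and in $U$ we take $(p_1,p_2')$. We have also written $\Delta\eta_i=\eta_i-\hat\eta_i$, $\Delta\kappa=\kappa-\hat\kappa$ and $F=\Delta\kappa/2k-p$. All integrals are finite, and no expansion in either mass has been made.

In the rest of the paper we use units in which $\omega=1$.

**The Static Limit.** For $M\to\infty$ we have $\zeta=m$, $w_0=1+m$ and $\kappa=p-m^2\eta$, where $\eta=\eta_1$. Let $\ell=\ln(2/m)$.

In $S_1$, put $a\cdot a'=m^2\cosh\chi$. Then $I=\chi/(m^2\sinh\chi)$ and $T=(m^2-a\cdot a')\,w\cdot w'$. Averaging over $0\le\chi\le2\eta$ gives
$$
\langle S_1\rangle=w_0^2\Big[4\ln\frac{m^2}{\mu^2}-9\Big]+4m^2\Big[\frac{m(2+m)\eta^2}{p^2}+\frac{2\eta}p-1\Big]+\langle w\cdot w'\,\mathcal E\rangle .
$$
In the last term use $r=|\mathbf P|/p$ and $x=2y-1$. Then $z=(1-r^2)/(1-x^2)$ and $dy\,dz=r\,dr\,dx/(1-x^2)$, with $|x|<r$. The $x$ integral is elementary:
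$$
\begin{aligned}
\langle w\cdot w'\,\mathcal E\rangle&=2\int_0^1\!r\,dr\,\Psi\Big[\Big(\frac{m^4}{P^2}+4m+3P^2\Big){\rm artanh}\,r+p^2r\Big(\frac{2+4m+m^2}{P^2}+3\Big)\Big]\\
&=\tfrac52+4m+(\tfrac52-2\ell)m^2+4(1-\ell)m^3+\dots
\end{aligned}
$$
Here $P^0=1$ and $P^2=1-p^2r^2$. The expansion uses the following integrals at $m=0$:
$$
\int_0^1\!r\,dr\,\Psi\,\Big\{{\rm artanh}\,r,\ (1-r^2)\,{\rm artanh}\,r,\ \frac r{1-r^2},\ r\Big\}=\Big\{\frac{\pi^2}6-\frac32,\ \frac{\pi^2}9-\frac{37}{36},\ 2-\frac{\pi^2}6,\ \frac19\Big\}.
$$
The terms in $\ell$ come from the endpoint $r\to1$ of the term containing $r/P^2$.

In $S_2$ the vector $P$ is at rest, so
$$
\langle S_2\rangle=w_0^2H,\qquad H=2\ln\frac{M^2}4+4\ln\frac{M^2}{\mu^2}-1 .
$$

In $U$ we have $P=(1+(1-y)M,\,p\mathbf n)$, $I=\eta/(Mp)$ and $T=-2Mw_0p^2z$. Hence
$$
\langle U\rangle=w_0^2\Big[\mathcal E+1+\ln\frac{m^2}{\mu^2}\Big]-2w_0p\eta,
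$$
$$
\mathcal E=\frac4p\Big[{\rm Li}_2\Big(\frac{2p}{1+p}\Big)+\eta\ln\frac{1+p}2\Big]=\frac{2\pi^2}3+\Big(\frac{\pi^2}3-1-3\ell\Big)m^2+\dots
$$

In $R$ we have $(E+\zeta)\eta_2\to p$, and the light quark of the hatted pair has energy $1-k$. All but one of the integrals are elementary:
$$
R=\frac8{p^2}\Big[\int_0^1\!\frac{(\Delta\kappa)^2}{4k}dk+p\kappa-\frac{\kappa^2}8-\frac{2p^4}3+\frac{mp\eta}2-\frac{3m^3\eta^2}4-\frac{11m}{36}+\frac{17m^3}{12}-\frac{10m^4}9\Big].
$$
The remaining integral equals $\frac{11}{48}-\frac58m^2+O(m^4\ell)$.

These expressions give the static density for arbitrary $m$. Their expansion is
$$
X=-6\ln\frac{\mu^2}{M^2}-6-\frac{4\pi^2}3-\frac{94}9m+\Big(\frac{149}9-\frac{2\pi^2}3\Big)m^2+\Big(2\ell^2+8\ell-\frac{70}9\Big)m^3+\dots \tag{7}
$$
Three coefficients can be compared with the published three-loop calculations:

- The constant equals $-11-(\frac43\pi^2-5)$, the sum of the matching and HQET terms in Eq. (4.10) of Ref. [5].
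- The linear coefficient equals $r^{(1)}-r^{(0)}=-\frac{94}9$, using the functions in Eqs. (2.29)–(2.34) of Ref. [7] at equal energies.
- The quadratic coefficient equals $r^{(2)}-2r^{(1)}+2r^{(0)}=\frac{149}9-\frac{2\pi^2}3$ from the same equations.

No constant was adjusted to obtain this agreement. The cubic and higher terms are new.

**Finite $b$-Quark Mass.** We now keep $M$ exact and work to first order in $\zeta$. Define
$$
\delta=\frac{2\omega}E,\quad \bar\delta=1-\delta,\quad \lambda=-\ln\bar\delta,\quad G=\delta-\bar\delta\lambda,\quad u=1-\delta z,\quad \theta=\frac{\delta u}{\bar\delta}.
$$
To this order $M^2=E^2\bar\delta$ and $w\cdot w'=2(z+\zeta)$. Since $S_1$ depends on $M$ only through $\zeta$,
$$
\langle S_1\rangle=\tfrac52+4\zeta+(1+2\zeta)\big[4\ln(m^2/\mu^2)-9\big].
$$

In $U$ we have $a\cdot a'=Eu$ and $T=-2zE(u+\zeta\bar\delta)$. The integrals needed are
$$
2Eu\int_0^1\!dy\,\frac{\{1,\ 1-y,\ (1-y)^2\}}{P^2}=\Big\{\ln\frac4{m^2}+K,\ Y,\ Z\Big\},
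$$
$$
K=\lambda+2\ln u,\qquad Y=\frac{\theta\ln\theta}{\theta-1},\qquad Z=\frac{\theta(1-Y)}{1-\theta}.
$$
For $\mathcal E$, write $P=Q/(1+\tau)$ with $Q=p_2'+\tau p_1$. The measure in Eq. (5) becomes $d\ln Q^2$, and $\Psi(P)=\Psi(Q)-2\ln(1+\tau)$. The product $(Q_+-Eu)(Q_--Eu)$ is independent of $\tau$. It follows that $\Psi(Q)\,d\ln Q^2$ has the primitive
$$
2\ln\frac{Q_+}2\ln\frac{Q_-}2-2\sum_\pm{\rm Li}_2\Big(1-\frac{Q_\pm}{Eu}\Big).
$$
Integrating over $0<\tau<\infty$ gives
$$
\mathcal E=\frac{\pi^2}3+2\big[{\rm Li}_2(1-\theta)-{\rm Li}_2(1-u)-{\rm Li}_2(1-u/\bar\delta)\big].
$$
Therefore
$$
\begin{aligned}
U&=2(z+\zeta)\Big[\ln\frac{m^2}{\mu^2}-1\Big]-2z\Big[1+\zeta\,\frac{1-3\delta/2}u\Big]\ln\frac4{m^2}+\bar U,\\
\bar U&=2(z+\zeta)\mathcal E-2zK+EuZ+\zeta\Big\{\frac{2z}u\big[\bar\delta Y-(1-\tfrac32\delta)K\big]+2E\bar\delta Z\Big\}.
\end{aligned}
$$

For the heavy pair, define $\bar S=S_2-w\cdot w'H$. Here $P^2=M^2+4y(1-y)z$, and $1/M^2\approx0.01$ for $B$ mesons. Up to $O(M^{-4}\ln M)$,
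$$
\bar S=\frac{2(z+\zeta)}{M^2}\Big[\frac43+\frac{8z}3\Big(\ln\frac{M^2}4+\frac83\Big)\Big]+\frac{8z}{M^2}\big[E-z+\zeta(E-1)\big]\Big(1-\frac{2z}{3M^2}\Big).
$$

In $R$, put $t=\delta k$ and $l=-\ln(1-t)$. Then $\Delta\eta_2=l/2$, $\Delta\eta_1=-\ln(1-t/\delta)-l/2$, and $F=Ef$ with $f=\bar\delta(1-l/t)/2$. We find $R=\bar R+\zeta C\ln(4/m^2)$, where $C=4G/\delta^2+2\lambda/\delta-2$ and
$$
\begin{aligned}
\bar R={}&\frac{32}{\delta^4}\Big[\int_0^\delta\!t\,dt\,f\Big(f+\frac l2\Big)+\frac{G\delta(2\delta-\lambda)}4+\frac{\delta^3(\lambda-\delta)}8\Big]\\
&+\frac{16\zeta}{\delta^3}\Big[\int_0^\delta\!t\,dt\,\Big\{fl+\frac{l^2}4+\Big(f+\frac l2\Big)\ln\Big(1-\frac t\delta\Big)\Big\}+\frac{\lambda\delta}4\Big(\frac{\delta^2}2-G\Big)\Big].
\end{aligned}
$$

Direct integration gives $\langle2z(1-3\delta/2)/u\rangle=2-C/2$. The collinear logarithms $\ln m$ therefore cancel between the real and virtual terms for every $\delta$. This checks Eq. (6) away from the static limit. What remains is
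$$
(1+2\zeta)\Big[X+6\ln\frac{\mu^2}{M^2}\Big]=-\frac{11}2-12\zeta+\langle\bar S-2\bar U\rangle+\bar R+O(\zeta^2). \tag{8}
$$
As a further check, take $\zeta=0$ and $M\to0$. Then $\langle S_2\rangle\to4\lambda$ and $R\to-4\lambda$, while $\langle U\rangle$ has no $\ln M$ term, so that singularity cancels too.

To first order in $\delta$, with $L=\ln(1/\delta)$,
$$
\langle\bar U\rangle=(1+2\zeta)\big(\tfrac{2\pi^2}3+2\big)-\delta\big[4L+\tfrac13+\zeta(7L+\tfrac53)\big],
$$
$$
\langle\bar S\rangle=2\delta(1+\zeta),\qquad \bar R=\tfrac72+\tfrac{14}{15}\delta-\zeta\big(\tfrac{22}9+\tfrac{113}{36}\delta\big).
$$
Writing $X=X_0+\zeta X_1+O(\zeta^2)$, we obtain the leading power corrections:
$$
\begin{aligned}
X_0&=-6\ln\frac{\mu^2}{M^2}-6-\frac{4\pi^2}3+\delta\Big(8L+\frac{18}5\Big)+\dots,\\
X_1&=-\frac{94}9-\delta\Big(2L+\frac{901}{180}\Big)+\dots
\end{aligned} \tag{9}
$$
Since $\delta\approx2(M_B-M)/M\approx0.2$, they are sizable. A positive $1/m_b$ correction was also found in the leading-logarithm estimate of Ref. [13].

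**Status and Outlook.** We take $M=4.78(10)$ GeV, which corresponds to the residual mass $0.5(1)$ GeV used in Ref. [6]. The light masses at 1.5 GeV are $m_s=102$ MeV and $m_d=5.1$ MeV. The integrals were evaluated by hand, with series and low-order Gauss rules. At $\mu=M$, Eq. (8) gives the following values, where $\bar U$, $\bar S$ and $\bar R$ are quoted at $\zeta=0$.

| | $E$ (GeV) | $\delta$ | $\zeta$ | $\langle\bar U\rangle$ | $\langle\bar S\rangle$ | $\bar R$ | $X_0$ | $X_1$ |
|---|---|---|---|---|---|---|---|---|
| $B_d$ | 5.2797 | 0.1803 | 0.0118 | 6.931 | 0.529 | 3.669 | −15.17 | −12.29 |
| $B_s$ | 5.3669 | 0.2071 | 0.2106 | 6.767 | 0.635 | 3.693 | −14.71 | −12.55 |

For $B_d$ the linear approximation is sufficient. For $B_s$ we use Eq. (6), whose terms are $\langle S_1\rangle=-54.09$, $\langle S_2\rangle=7.84$, $-2\langle U\rangle=16.88$ and $R=4.89$. The results are
$$
X_d=-15.31,\qquad X_s=-16.71. \tag{10}
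$$
As a cross-check, adding the quadratic and cubic terms of Eq. (7) at $m=\zeta$ to $X_0+\zeta X_1$ gives $X_s=-16.72$.

The truncated static expressions give $-19.16$ and $-20.64$. The terms they omit thus raise both bag parameters by about 0.03, whereas Ref. [6] allowed $\pm0.01$ for $1/m_b$ effects.

For the individual bag parameters we set $\mu=4.2$ GeV and take $\alpha_s=0.285(65)$. This range covers scales from $m_b$ down to 1.5 GeV. We add the condensate term $-0.006(5)$ [14] and adopt the duality error of 0.02 from Ref. [6]. Then
$$
B_{B_s}=0.879(34),\qquad B_{B_d}=0.890(32). \tag{11}
$$
The HQET result is $B_{B_s}=0.858^{+0.051}_{-0.052}$ [7], and the lattice value of Ref. [4] is $0.813(35)$. Our correction is negative, as in Refs. [5–7]. The moment fit of Ref. [9] gave a positive one, and we have not traced that difference.

The difference $X_s-X_d=-1.40$ arises at low scales, so for the ratio we use $\alpha_s(1.5\,{\rm GeV})=0.35$. We vary the inputs separately, as in Ref. [7].

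| Source | Error on $B_{B_s}/B_{B_d}$ |
|---|---|
| Duality, taken from Ref. [7] | ±0.005 |
| Condensates, taken from Ref. [7] | ±0.002 |
| $\alpha_s=0.30$–$0.47$ (scales of 2 to 1 GeV) | +0.002, −0.004 |
| $m_s=93$–$126$ MeV (same scales) | +0.001, −0.003 |
| $M$ | ±0.001 |

With $f_{B_s}/f_{B_d}=1.2109(41)$ [15], we obtain
$$
\frac{B_{B_s}}{B_{B_d}}=0.987^{+0.006}_{-0.008},\qquad \xi=1.2030^{+0.0055}_{-0.0061}. \tag{12}
$$

The error on $\xi$ is ten times smaller than in Ref. [1]. It is only slightly smaller than in Ref. [7], and comparable to that of the average [8]. Much of this last reduction comes from the decay constants: with the input $1.209(5)$ of Ref. [7] we would find $1.2011^{+0.0061}_{-0.0068}$. The gain for $\xi$ is mainly that the $1/m_b$ and higher-order $m_s$ effects are now calculated instead of estimated. They nearly cancel in the ratio, although they shift the individual matrix elements.

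The remaining bag-parameter errors are estimates, dominated by duality and by the unknown $O(\alpha_s^2)$ terms. The cut formula (4) also applies, with different Dirac traces, to the four mixing operators that arise beyond the Standard Model. We have not evaluated those here.

## References

1. C. M. Bouchard (Fermilab Lattice and MILC), *Hadronic matrix elements for B-mixing in the Standard Model and beyond* (2012); A. Bazavov et al., arXiv:1205.7013.
2. A. Bazavov et al. (Fermilab Lattice and MILC), arXiv:1602.03560.
3. P. A. Boyle et al. (RBC/UKQCD), arXiv:1812.08791.
4. R. J. Dowdall et al. (HPQCD), arXiv:1907.01025.
5. A. G. Grozin, R. Klein, T. Mannel and A. A. Pivovarov, arXiv:1606.06054.
6. M. Kirk, A. Lenz and T. Rauh, arXiv:1711.02100.
7. D. King, A. Lenz and T. Rauh, arXiv:1904.00940.
8. L. Di Luzio, M. Kirk, A. Lenz and T. Rauh, arXiv:1909.11087.
9. J. G. Körner, A. I. Onishchenko, A. A. Petrov and A. A. Pivovarov, hep-ph/0306032.
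10. A. J. Buras and P. H. Weisz, Nucl. Phys. B **333**, 66 (1990).
11. K. G. Chetyrkin et al., Phys. Lett. B **174**, 104 (1986).
12. G. 't Hooft and M. Veltman, Nucl. Phys. B **153**, 365 (1979).
13. W. Kilian and T. Mannel, hep-ph/9211333.
14. T. Mannel, B. D. Pecjak and A. A. Pivovarov, hep-ph/0703244.
15. A. Bazavov et al. (Fermilab Lattice and MILC), arXiv:1712.09262.
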